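\documentclass[reqno,twoside,final]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}

\begin{document}

\title[Density of images of multilinear polynomials]{The density of images of multilinear polynomials evaluated on $n\times n$ matrices}
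\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The L'vov--Kaplansky conjecture predicts that the values of a multilinear polynomial $p$ on $M_n(K)$ form a vector space. In characteristic zero, we prove that they are Zariski dense in $sl_n(K)$ or in $M_n(K)$ whenever $p\neq0$, $n\ge6$ and $\deg p<4\lfloor n/2\rfloor$. This bound is optimal for even $n$, and we obtain the dense form of Mesyan's conjecture for all $n$. For multilinear Lie and Jordan polynomials, and more generally for those preserved up to sign by reversal of words, we prove in every degree and characteristic that the image is dense in its linear span for all $n$ with at most one exception. If such a polynomial has trace zero and takes a nonscalar value on $M_d(K)$, then its image contains every trace zero matrix whose rank distance from the scalars is at least $d$.
\end{abstract}

\maketitle

\section{Introduction}

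Which matrices can be written as the value of a given non-commutative polynomial? The classical answer for the commutator is due to Shoda and to Albert and Muckenhoupt \cite{AM}: its values are the matrices of trace zero. Polynomial identities and central polynomials lie at the opposite extreme.

For words in groups there is a general theorem. Borel \cite{B} showed that every nontrivial word has dense image in a connected semisimple algebraic group. Bandman, Gordeev, Kunyavskii and Plotkin \cite{BGKP} proved an analogue for Lie polynomials, assuming that the polynomial is not an identity of $sl_2$. It is suggested in \cite[Remark 7]{KKP} that this assumption may be unnecessary in the multilinear case.

For associative multilinear polynomials the expected answer is the following \cite[Question 1.98]{Dn}.

\begin{conjecture}[L'vov--Kaplansky]\label{LK}
The image of a multilinear polynomial on $M_n(K)$ is one of the spaces $\{0\}$, $K$, $sl_n(K)$, $M_n(K)$.
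\end{conjecture}

Kanel-Belov, Malev and Rowen proved this for $n=2$ over quadratically closed fields \cite{KMR1}, and obtained partial results for $n=3$ \cite{KMR2}; see also the survey \cite{KMRY}. Over $\mathbb C$, the case of degree three was settled by Dykema and Klep \cite{DK} and Vitas \cite{V1}. Very recently Vitas \cite{V2} proved the conjecture over $\mathbb C$ when $n$ is sufficiently large in terms of the degree $m$; his threshold exceeds $2^{2^{m!}}$. A far smaller threshold has been proposed.

\begin{conjecture}[Mesyan \cite{Me}]\label{Mes}
If $n\ge2$, the image on $M_n(K)$ of a nonzero multilinear polynomial of degree $m\le n+1$ contains $sl_n(K)$.
\end{conjecture}

This is known for $m\le4$ over algebraically closed fields of characteristic zero \cite{Me,BW,FMS}. In \cite{FMS} the conjecture is extended to $m<2n$. One cannot go further, because the standard polynomial $s_{2n}$ vanishes on $M_n(K)$ \cite{AL}.

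Even the counterpart of Borel's theorem, studied by \v Spenko \cite{Sp}, is open.

\begin{question}\label{Qdense}
Is the image of a multilinear polynomial on $M_n(K)$ Zariski dense in its linear span?
\end{question}

For $n\ge5$ the general estimate of \cite{KMR3} says that a noncentral image has dimension at least $n^2-n+3$, whereas the expected dimension is $n^2-1$ or $n^2$.

Throughout, $K$ is algebraically closed. (The statements about density descend to infinite subfields containing the coefficients of $p$.) Let $UT(k,k)$ be the algebra of block upper triangular matrices with two diagonal blocks of size $k$. Our first result applies to arbitrary multilinear polynomials.

\begin{theorem}\label{main}
Let $\Char K=0$ and $k\ge2$, and let $p$ be a multilinear polynomial which is not an identity of $UT(k,k)$. If $k=2$, assume also that $p$ is not an identity of $M_3(K)$. Then for every $n\ge2k$ the image of $p$ on $M_n(K)$ is dense in $sl_n(K)$ or in $M_n(K)$.
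\end{theorem}

\begin{cor}\label{corMes}
Let $\Char K=0$ and let $p\ne0$ be multilinear of degree $m$. The image of $p$ is dense in $sl_n(K)$ or in $M_n(K)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n\ge6$ and $m<4\lfloor n/2\rfloor$;
\item[(ii)] $n\ge2$ and $m\le n+1$;
\item[(iii)] $n\ge2d$, where $d\ge2$ and $p$ is not an identity of $M_d(K)$.
\end{enumerate}
\end{cor}

Part (ii) is the dense form of Conjecture \ref{Mes}. For even $n$, part (i) covers the whole range $m<2n$.

We can say more for a large class of polynomials. Call $p$ {\it reversible} if reversing all of its monomials gives $p$ or $-p$. Multilinear Lie polynomials, Jordan polynomials and the standard polynomials are reversible.

\begin{theorem}\label{allbutone}
Let $p$ be a reversible multilinear polynomial, in any characteristic. Then the image of $p$ on $M_n(K)$ is dense in its linear span for every $n$, except possibly the least $n$ for which $p$ takes a nonscalar value.
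\end{theorem}

In this case we also exhibit the values explicitly. For $A\in M_n(K)$ put
$$\rho(A)=\min_{\lambda\in K}\rank(A-\lambda I).$$

\begin{theorem}\label{exact}
Let $p$ be a reversible multilinear polynomial, in any characteristic, which takes a nonscalar value on $M_d(K)$. Let $A\in M_n(K)$ satisfy $\rho(A)\ge d$. Then $A$ is a value of $p$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\tr A=0$, and all values of $p$ on $M_n(K)$ have trace zero;
\item[(ii)] $\tr A\ne0$, and some value of $p$ on $M_d(K)$ has nonzero trace.
\end{enumerate}
\end{theorem}

Neither of the last two theorems involves the degree of $p$. For instance, in characteristic zero, a multilinear Lie polynomial which is not an identity of $sl_d$ is dominant on $sl_n$ for all $n>d$. The theorem of \cite{BGKP} gives this for $d=2$.

These results fall short of Conjecture \ref{LK}. Theorem \ref{main} gives density and not surjectivity, Theorem \ref{allbutone} omits one size, and Theorem \ref{exact} omits the matrices close to the scalars. We return to the omitted size in Remark \ref{limits}.

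All of the proofs study the linear space of values obtained by letting a single variable move while the others are near a block diagonal position. Block diagonal substitutions are also used in \cite[Proposition 2.1]{V2}, to assemble values which are already known on the diagonal blocks. In Theorem \ref{main}, however, $p$ may vanish identically on both blocks. The main new step is a rigidity statement, Lemma \ref{rigid}. It shows that when the space of block off-diagonal matrices is deformed, either the image becomes dense or all spectra remain centrally symmetric. Theorems \ref{allbutone} and \ref{exact} combine the bordering construction of Farahat and Ledermann \cite{FL} with an induction on transversal intersections.

\section{Definitions and basic preliminaries}

From now on
$$p=\sum_{\sigma\in S_m}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)},\qquad c_\sigma\in K.$$
We abbreviate $M_n(K)$ to $M_n$, and write $\Image_np$ for the image of $p$ on $M_n$. A polynomial identity is called a {\it PI}. We say that $p$ is {\it noncentral} on $M_n$ if it takes a nonscalar value, and {\it trace vanishing} on $M_n$ if $\Image_np\subseteq sl_n$. Recall that $A\in M_n$ is {\it nonderogatory} if it has a cyclic vector, or equivalently if $\rho(A)=n-1$. The conjugacy class of such a matrix is determined by its characteristic polynomial.

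The set $\Image_np$ is a constructible cone, invariant under conjugation, and its closure is irreducible. Hence, if this closure contains $sl_n$, then it is $sl_n$ or $M_n$. Moreover, $\Image_np$ is dense in one of these two spaces as soon as the characteristic polynomials of its elements are dense among those of that space.

By \cite[Lemmas 4 and 5]{KMR1}, a value of $p$ on matrix units is diagonal or a multiple of a matrix unit, and the values of a noncentral polynomial span a space containing $sl_n$.

We use Amitsur's theorem in the following well-known form; compare \cite[Proposition 1]{KMR1}.

\begin{prop}\label{Am}
A nonzero polynomial map $g:M_n^m\to M_n$ which commutes with conjugation takes an invertible value.
\end{prop}

\begin{proof}
Let $r>0$ be the generic rank of $g$. Scale the Pl\"ucker coordinates of the column space of $g$ so that they become coprime polynomials. This gives a map $\pi:M_n^m\to\bigwedge^rK^n$, unique up to a constant. Therefore $\pi(axa^{-1})=\chi(a)\,a\cdot\pi(x)$ for a character $\chi=\det^e$ of $\GL_n$. Taking $a$ scalar gives $ne+r=0$, so $r=n$.
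\end{proof}

For $s\in\Z/n$ let $G_s$ be the span of the matrix units $e_{j,j+s}$, $j\in\Z/n$. Then $p$ maps $G_{s_1}\times\dots\times G_{s_m}$ into $G_{s_1+\dots+s_m}$, and each $G_s$ is invariant under conjugation by the cyclic permutation matrix. These substitutions, and the next lemma, come from \cite{KMR3}.

\begin{lemma}\label{cyclic}
If $p$ is noncentral on $M_n$, then it has a value with minimal polynomial $\lambda^n-c$, where $c\ne0$.
\end{lemma}

\begin{proof}
Since $e_{12}$ is in the span of the values, $p$ is nonzero on some $G_{s_1}\times\dots\times G_{s_m}$ with $\sum s_i=1$. On this space $p=\sum_jf_je_{j,j+1}$. The cyclic permutation permutes the polynomials $f_j$ transitively, so none of them is zero. Take a point where their product does not vanish.
\end{proof}

\begin{definition}
Write $p=\sum_iq_ix_i=\sum_ix_ir_i$. We call $p$ {\it two-ended} on $M_d$ if, for some $i$, neither $q_i$ nor $r_i$ is a PI of $M_d$.
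\end{definition}

\begin{example}\label{rev}
A reversible polynomial which is not a PI of $M_d$ is two-ended on $M_d$. Indeed, some $q_i$ is not a PI. Its reversal is $\pm r_i$, and transposition shows that this is not a PI either. On the other hand, $[x_1,x_2][x_3,x_4]$ is not two-ended.
\end{example}

\section{Images of multilinear polynomials}

For $y=(y_1,\dots,y_{m-1})\in M_n^{m-1}$ consider the linear subspace
$$L(y)=\{p(y,x):x\in M_n\}\subseteq\Image_np.$$

\subsection{Images of two-ended polynomials}

We prove Theorems \ref{allbutone} and \ref{exact} first. The only consequence of reversibility that we need is Example \ref{rev}. So in this subsection we assume that $p$ is noncentral and two-ended on $M_d$, and hence on every larger matrix algebra. After renumbering the variables, $q=q_m$ and $r=r_m$ are not PIs of $M_d$.

For $y\in M_{n-1}^{m-1}$, let $\hat y\in M_n^{m-1}$ be obtained by appending a zero row and a zero column to each $y_j$. Then
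\begin{equation}\label{border}
p\left(\hat y,\begin{pmatrix}x&v\\w&0\end{pmatrix}\right)=\begin{pmatrix}p(y,x)&q(y)v\\w\,r(y)&0\end{pmatrix}.
\end{equation}
Thus, when $q(y)$ and $r(y)$ are invertible,
\begin{equation}\label{border2}
L(\hat y)\supseteq\left\{\begin{pmatrix}A'&v\\w&0\end{pmatrix}:A'\in L(y),\ v,w\text{ arbitrary}\right\}.
\end{equation}

We say that $y$ is {\it transversal for $A$} if $L(y)$ contains a conjugate $A_1$ of $A$ such that $L(y)+[M_n,A_1]\supseteq sl_n$. In terms of the trace form, the last condition says that every matrix which is orthogonal to $L(y)$ and commutes with $A_1$ is scalar.

\begin{lemma}\label{base}
Let $n>d$ and let $A\in M_n$ be nonderogatory. Assume that $\tr A=0$ if $p$ is trace vanishing on $M_{n-1}$, and that $\tr A\neq0$ otherwise. Then some tuple is transversal for $A$.
\end{lemma}

\begin{proof}
By Lemma \ref{cyclic} and Proposition \ref{Am}, for $(y,x)$ in a nonempty open subset of $M_{n-1}^m$ the matrix $A'=p(y,x)$ is nonderogatory and $q(y)$, $r(y)$ are invertible. If $p$ is not trace vanishing on $M_{n-1}$, we can require $\tr A'\ne0$ as well. After rescaling $x$ we have $\tr A'=\tr A$.

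Let $v$ be a cyclic vector of $A'$. For every row $w$, the matrix
$$A_1=\begin{pmatrix}A'&v\\w&0\end{pmatrix}$$
lies in $L(\hat y)$ and has the last basis vector $e_n$ as a cyclic vector. Its characteristic polynomial is
$$\lambda\det(\lambda I-A')-w\operatorname{adj}(\lambda I-A')v.$$
The second term depends linearly on $w$. This dependence is injective, since $w(\lambda I-A')^{-1}v=\sum_j\lambda^{-j-1}wA'^jv$. So the second term runs through all polynomials of degree at most $n-2$, and we can choose $w$ so that $A_1$ is conjugate to $A$.

By \eqref{border2}, a matrix $\xi$ orthogonal to $L(\hat y)$ is block diagonal, so $e_n$ is an eigenvector of $\xi$. If $\xi$ also commutes with $A_1$, it is scalar because $e_n$ is cyclic.
\end{proof}

\noindent{\bf Proof of Theorem \ref{allbutone}.}
We may assume $p\ne0$. Let $d$ be the least size on which $p$ is noncentral. For $n<d$ the image is $\{0\}$ or $K$. For $n>d$, Lemma \ref{base} shows that $\Image_np$ contains all nonderogatory matrices of trace zero, or all those of nonzero trace. In both cases its closure contains $sl_n$. \hfill$\square$

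\medskip
In order to border a second time we must replace $\hat y$ by a tuple at which $q$ and $r$ are invertible. Transversality allows us to do this.

\begin{lemma}\label{open}
Let $A\in M_n$. Assume either that $\tr A\ne0$, or that $\tr A=0$ and $p$ is trace vanishing on $M_n$. Then the set of tuples which are transversal for $A$ is open.
\end{lemma}

\begin{proof}
Let $V=M_n$ in the first case and $V=sl_n$ in the second. If $A_1\in L(y)$ is conjugate to $A$, then $L(y)+[M_n,A_1]$ contains $sl_n$ if and only if it equals $V$. Consider the morphism
$$\GL_n\times M_n\times M_n^{m-1}\to V\times M_n^{m-1},\qquad(a,x,y)\mapsto(p(y,x)-aAa^{-1},\,y).$$
Its differential is surjective exactly where $L(y)+[M_n,aAa^{-1}]=V$. On this open set the morphism is smooth, so the image $\Omega$ of the set is open. Finally, $y$ is transversal for $A$ if and only if $(0,y)\in\Omega$.
\end{proof}

\begin{lemma}\label{compress}
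Every nonscalar $A\in M_n$ is conjugate to a matrix $\left(\begin{smallmatrix}A'&v\\w&0\end{smallmatrix}\right)$ with $A'\in M_{n-1}$, $v\ne0$ and $\rho(A')\ge\min(\rho(A),n-2)$.
\end{lemma}

\begin{proof}
Choose a vector $e$ which is not an eigenvector of $A$ and does not lie in the range of $A-\lambda I$ for any eigenvalue $\lambda$. A general hyperplane $U$ through $Ae$ contains neither $e$ nor any eigenspace of dimension at least two. A basis of $U$ followed by $e$ puts $A$ in the required form, with $v=Ae$. We have
$$\ker(A'-\lambda I)=\{z\in U:(A-\lambda I)z\in Ke\}.$$
If $\lambda$ is not an eigenvalue of $A$, this space has dimension at most one. Otherwise it equals $U\cap\ker(A-\lambda I)$. So its dimension is always at most $\max(1,n-\rho(A)-1)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{exact}.}
Since $\rho(A)\le n-1$, we have $n>d$. We show by induction on $n$ that some tuple is transversal for $A$. If $n=d+1$, then $A$ is nonderogatory and Lemma \ref{base} applies.

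Let $n\ge d+2$ and put $A$ in the form of Lemma \ref{compress}. Then $\rho(A')\ge d$ and $\tr A'=\tr A$, so by induction some $y\in M_{n-1}^{m-1}$ is transversal for $A'$. By Lemma \ref{open} and Proposition \ref{Am}, we may take $q(y)$ and $r(y)$ invertible. Conjugating $A$ by an element of $\GL_{n-1}$, we may assume that $A'\in L(y)$ and $L(y)+[M_{n-1},A']\supseteq sl_{n-1}$. Now $A\in L(\hat y)$ by \eqref{border2}.

Suppose that $\xi$ is orthogonal to $L(\hat y)$ and commutes with $A$. By \eqref{border2}, $\xi=\diag(\xi',\xi_0)$ with $\xi'$ orthogonal to $L(y)$. Commutation gives $\xi'A'=A'\xi'$ and $\xi'v=\xi_0v$. The first equation makes $\xi'$ scalar, and then the second makes $\xi$ scalar. Hence $\hat y$ is transversal for $A$. \hfill$\square$

\subsection{Passing from $n$ to $n+1$}

For the rest of the paper $\Char K=0$ and $p$ is an arbitrary multilinear polynomial. The next lemma uses the hyperplane argument of \cite{B,BGKP}. An additional step is needed because $p$ may be trace vanishing on $M_n$ but not on $M_{n+1}$.

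\begin{lemma}\label{up}
Let $n\ge2$. If the closure of $\Image_np$ contains $sl_n$, then the closure of $\Image_{n+1}p$ contains $sl_{n+1}$.
\end{lemma}

\begin{proof}
Regard $M_n$ as a corner of $M_{n+1}$. Let $\sigma=(\sigma_1,\dots,\sigma_{n+1})$ be the map on $M_{n+1}^m$ given by the characteristic coefficients of $p$, with $\sigma_1=\tr p$ and $\sigma_{n+1}=\det p$.

If $\Image_np$ is dense in $M_n$, the closure of the image of $\sigma$ contains the hyperplane $\sigma_{n+1}=0$. It is irreducible, and by Proposition \ref{Am} it is not contained in this hyperplane. So $\sigma$ is dominant.

Otherwise $\Image_np$ is dense in $sl_n$. Let $X$ be an irreducible component of $\{\tr p=0\}\subseteq M_{n+1}^m$ containing $M_n^m$. The closure of $\sigma(X)$ is an irreducible subset of $\{\sigma_1=0\}$ which contains $\{\sigma_1=\sigma_{n+1}=0\}$. It therefore suffices to find an invertible value of $p$ on $X$.

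If $X=M_{n+1}^m$, use Proposition \ref{Am}. If not, $X$ is the zero set of an irreducible factor $\tau$ of $\tr p$. This factor is invariant under conjugation, since $\SL_{n+1}$ is connected and has no nontrivial characters. It is homogeneous of degree $0$ or $1$ in each variable, say of degree $1$ in $x_m$. The polynomial map
$$(y,x,x')\mapsto\bigl(y,\ \tau(y,x')x-\tau(y,x)x'\bigr)$$
commutes with conjugation and takes values in $X$. Its image contains the nonempty open subset of $X$ on which $\tau(y,\cdot)\ne0$. Since $p$ does not vanish identically on $X$, Proposition \ref{Am} applies to the composite of this map with $p$.
\end{proof}

\subsection{The case $M_{2k}(K)$}

Let $n=2k$ with $k\ge2$. Write $M_n=\cD\oplus\cP$, where $\cD$ consists of the block diagonal matrices with two blocks of size $k$, and $\cP$ consists of the matrices
$$P=\begin{pmatrix}0&u\\v&0\end{pmatrix},\qquad u,v\in M_k.$$
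We have $\cD=\cS\oplus KJ\oplus KI$, where $\cS=sl_k\oplus sl_k$ and $J=\diag(I_k,-I_k)$. For $y\in\cD^{m-1}$, the map $x\mapsto p(y,x)$ preserves both $\cD$ and $\cP$.

The next proof uses the clock and shift basis of $M_k$, as in \cite{DK}. Its elements are invertible and commute up to scalar factors.

\begin{lemma}\label{offdiag}
Suppose that $p$ is not a PI of $UT(k,k)$. After renumbering the variables, there is $y\in\cD^{m-1}$ such that $x\mapsto p(y,x)$ is bijective on $\cP$.
\end{lemma}

\begin{proof}
For each $i$ write $p=\sum_\sigma c_\sigma a_\sigma x_ib_\sigma$, where $a_\sigma,b_\sigma$ are words in the other variables. For $M,M'\in M_k^m$ define a linear operator on $M_k$ by
$$\theta_i(M,M')(u)=\sum_\sigma c_\sigma a_\sigma(M)\,u\,b_\sigma(M').$$
The value of $p$ at the matrices $\left(\begin{smallmatrix}M_j&u_j\\0&M'_j\end{smallmatrix}\right)$ has upper right block $\sum_i\theta_i(M,M')(u_i)$. Its diagonal blocks are $p(M)=\theta_1(M,M)(M_1)$ and $p(M')$. Hence some $\theta_i$ is not identically zero, say $\theta=\theta_m$.

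Now $\theta$ is linear in each pair $(M_j,M'_j)$, $j<m$. So it is nonzero at a point where every pair is $(g_j,0)$ or $(0,g_j)$, with $g_j$ in the clock and shift basis. In each surviving term, $a_\sigma$ contains exactly the variables of the first kind and $b_\sigma$ those of the second kind. Thus $\theta(u)=c\,gug'$ at this point, with $c\ne0$ and $g,g'$ invertible. In particular $\det\theta$ is a nonzero polynomial.

Choose $M,M'$ such that $\theta(M,M')$ and $\theta(M',M)$ are both invertible, and take $y_j=\diag(M_j,M'_j)$.
\end{proof}

For $Z\in\cP$ define $\partial Z\in\Hom(\cP,\cS)$ by letting $\partial Z(P)$ be the $\cS$-component of $[Z,P]$. These maps describe the infinitesimal deformations of $\cP$ which come from conjugation.

\begin{lemma}\label{inner}
The map $\partial$ is injective. If $b_1,b_2:M_k\to sl_k$ are linear maps satisfying
\begin{equation}\label{fi}
b_1(u)u+ub_2(u)=0\qquad\text{for all }u,
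\end{equation}
then the map $P\mapsto\diag(b_1(u),b_2(u))$ belongs to $\partial\cP$.
\end{lemma}

\begin{proof}
For $Z=\left(\begin{smallmatrix}0&0\\z&0\end{smallmatrix}\right)$ we have
$$\partial Z(P)=\diag\bigl(-uz+\tfrac1k\tr(uz)I,\ zu-\tfrac1k\tr(uz)I\bigr).$$
This depends only on $u$, satisfies \eqref{fi}, and is nonzero when $z\ne0$. In the same way the upper right block of $Z$ gives a map depending only on $v$. So $\partial$ is injective, and it remains to show that the space $R$ of solutions of \eqref{fi} has dimension at most $k^2$.

Write $K^n=E_1\oplus E_2$, so that $u\in E_1\otimes E_2^*$. Then $R$ is a module over $\GL(E_1)\times\GL(E_2)$. Each of $b_1,b_2$ determines the other, so $R$ embeds in both
$$(E_1^*\otimes sl(E_1))\otimes E_2\qquad\text{and}\qquad E_1^*\otimes(E_2\otimes sl(E_2)).$$
Hence every simple summand of $R$ is isomorphic to $E_1^*\otimes E_2$. Its multiplicity is at most that of $E_1^*$ in $E_1^*\otimes sl(E_1)$, namely $\dim\Hom_{\GL(E_1)}(E_1\otimes E_1^*,sl(E_1))=1$.
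\end{proof}

Put $A^\circ=A-\frac1n(\tr A)I$. We call $A$ {\it balanced} if the multiset of eigenvalues of $A^\circ$ is invariant under change of sign. Equivalently, all odd powers of $A^\circ$ have trace zero.

\begin{lemma}\label{rigid}
Suppose that $x\mapsto p(y,x)$ is bijective on $\cP$ for some $y\in\cD^{m-1}$. Then either $\Image_np$ is dense in $sl_n$ or in $M_n$, or every element of $\Image_np$ is balanced.
\end{lemma}

\begin{proof}
We deform $y$ generically and remove the part of the deformation which comes from conjugation. The traces of even powers are already independent on $\cP$. We show that the first remaining term makes the traces of odd powers independent as well.

\smallskip
{\it Step 1: A normal form.}
Let $H$ be the group generated by the invertible elements of $\cD$ and by $\omega=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$. It is reductive and $\partial$ is $H$-equivariant, so
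$$\Hom(\cP,\cS)=\partial\cP\oplus\cN$$
for some $H$-invariant subspace $\cN$. Since $H$ contains the matrices $\diag(\mu I,I)$, the part depending on $u$ of any element of $\cN$ again lies in $\cN$.

Let $F$ be the function field of $M_n^{m-1}\times\cD$, with generic point $(y,x)$. We extend all of the above spaces to $F[[t]]$ without changing notation. Write $y_j=y'_j+y''_j$ with $y'_j\in\cD$ and $y''_j\in\cP$, and put $y_j(t)=y'_j+ty''_j$. For $Z\in t\cP$ define a linear operator
$$T_Z(X)=(I+Z)\,p(y(t),X)\,(I+Z)^{-1}.$$
Modulo $t$ it maps $\cP$ bijectively onto $\cP$. Hence
$$T_Z(\cP)=\{P+\beta_Z(P):P\in\cP\}$$
for a unique $\beta_Z\in t\Hom(\cP,\cD)$.

Replacing $Z$ by $Z+t^eZ'$, where $e\ge1$, adds $t^e[Z',P]$ to $\beta_Z(P)$ modulo $t^{e+1}$. As $\partial$ is injective, we find, one coefficient at a time, a unique $Z\in t\cP$ such that the $\cS$-component of $\beta_Z$ lies in $\cN$. Fix this $Z$ and put $\beta=\beta_Z$.

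Write $T_Z(x)=P_0+\beta(P_0)+\gamma$, with $P_0\in\cP$ and $\gamma\in\cD$. Now let $s$ and the entries of $u,v$ be new indeterminates, and set
\begin{equation}\label{Phi}
\Phi=P+\beta(P)+st\gamma=P+B+\psi J+\varphi I,
\end{equation}
where $B$ is the $\cS$-component. The quantities $B,\psi,\varphi$ are linear in $(u,v,s)$ and divisible by $t$. We claim:
\begin{equation}\label{star}
\begin{gathered}
\text{a conjugation-invariant polynomial on $M_n$ with coefficients in $K$}\\
\text{vanishes at $\Phi$ if and only if it vanishes on $\Image_np$.}
\end{gathered}
\end{equation}
Indeed, $\Phi$ is a value of $p$ over an extension of $K$. Conversely, for every $x'\in\cP$ the matrix $T_Z(x+x')$ is obtained from $\Phi$ by taking $s=t^{-1}$ and specializing $u,v$. So an invariant which vanishes at $\Phi$ vanishes at $p(y(t),x+x')$. This expression is polynomial in $t$, and we may put $t=1$.

\smallskip
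{\it Step 2: Symmetry between the blocks.}
Let $\iota$ be the $K$-automorphism of $F$ which, applied entrywise, sends $y_j$ to $\omega y_j\omega$ and $x$ to $\omega x\omega$. Extend it by $\iota(t)=t$. The semilinear automorphism $X\mapsto\omega\,\iota(X)\,\omega$ of $M_n(F[[t]])$ fixes every $y_j(t)$. It preserves the decomposition used in \eqref{Phi} and the space $\cN$. By uniqueness it fixes $Z$, and so it commutes with $\beta$. It also interchanges the two blocks of $\cP$.

Consequently, a coefficient of a power of $t$ in $B$ or in $\varphi$ involves $v$ if and only if it involves $u$. In particular, if such a coefficient is nonzero, it remains nonzero at $v=0$.

\smallskip
{\it Step 3: The leading term.}
Since $PJ=-JP$, we have $(P+\psi J)^2=P^2+\psi^2I$. Moreover $P^2=\diag(uv,vu)$, and $uv,vu$ have the same characteristic polynomial. Therefore
\begin{equation}\label{odd}
\tr(P+\psi J)^{2j+1}=\psi\tr\bigl(J(P^2+\psi^2I)^j\bigr)=0.
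\end{equation}
If $B=0$, then \eqref{odd} and \eqref{star} show that all values of $p$ are balanced.

Assume that $B\neq0$, say $B=t^eB_e+\cdots$ with $B_e\ne0$. Let $\diag(b_1,b_2)$ be the value of $B_e$ at $v=0$. It is linear in $(u,s)$, and nonzero by Step 2. Put
$$C=b_1+ub_2u^{-1}\in M_k(F'),\qquad F'=F(u,s).$$

We show that $C\neq0$. Otherwise $b_1u+ub_2=0$. The coefficients $c_1,c_2$ of $s$ in $b_1,b_2$ then satisfy $c_1u+uc_2=0$ for all $u$. So they are scalar, and having trace zero they vanish. What remains of $\diag(b_1,b_2)$ lies in $\cN$ by Step 1, and in $\partial\cP$ by Lemma \ref{inner}. Thus it vanishes too, a contradiction. Since $\tr C=0$, we conclude that $C$ is nonscalar.

The matrix $W=uv$ is a generic matrix over $F'$. The $2k-1$ polynomials
\begin{equation}\label{forms}
\tr W^j\quad(1\le j\le k),\qquad\tr(W^jC)\quad(1\le j\le k-1)
\end{equation}
are algebraically independent over $F'$. To see this, work over the algebraic closure of $F'$. Fillmore's theorem \cite{Fi} says that a nonscalar matrix is conjugate to one with any prescribed diagonal of the correct sum. So for any $a_1,\dots,a_k$ with sum zero, there is a basis in which $C$ has diagonal $(a_1,\dots,a_k)$. Specialize $W$ to $\diag(w_1,\dots,w_k)$ in this basis, with distinct $w_i$. The functions \eqref{forms} become $\sum_iw_i^j$ and $\sum_iw_i^ja_i$. The first $k$ of these range over a dense set. For fixed $w_i$, the other $k-1$ take arbitrary values, by the Vandermonde determinant.

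\smallskip
{\it Step 4: Independence of the traces.}
Define the {\it initial form} of a nonzero element of $F[u,v,s][[t]]$ by taking its first nonzero coefficient in $t$, and then the homogeneous part of least degree in $v$. Elements whose initial forms are algebraically independent over $K$ are themselves algebraically independent. Indeed, from a relation one obtains a relation between the initial forms by keeping the monomials of least $t$-order and, among these, of least initial degree in $v$.

We have $\Phi^\circ=P+\psi J+B$. By \eqref{odd},
$$\tr(\Phi^\circ)^{2j}\equiv\tr P^{2j}\pmod t,\qquad
\tr(\Phi^\circ)^{2j+1}\equiv(2j+1)t^e\tr(P^{2j}B_e)\pmod{t^{e+1}}.$$
The part of $\tr(P^{2j}B_e)$ of degree $j$ in $v$ is
$$\tr((uv)^jb_1)+\tr((vu)^jb_2)=\tr(W^jC),$$
and there are no terms of lower degree. So the initial forms of $\tr(\Phi^\circ)^2,\dots,\tr(\Phi^\circ)^n$ are nonzero multiples of the polynomials \eqref{forms}.

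If $\varphi=0$, then \eqref{star} shows that $p$ is trace vanishing and that $\Image_np$ is dense in $sl_n$. If $\varphi\ne0$, then by Step 2 the initial form of $\tr\Phi=n\varphi$ is a nonzero linear form in $(u,s)$. It lies in $F'$ and is transcendental over $K$. Hence all $n$ traces are algebraically independent over $K$, and $\Image_np$ is dense in $M_n$.
\end{proof}

It remains to exclude the second alternative. As in \cite{KMR3}, we permute the entries of a diagonal value.

\begin{lemma}\label{unbalanced}
Let $p$ be noncentral on $M_{2k}$. Assume that $k\ge3$, or that $k=2$ and $p$ is not a PI of $M_3$. Then some element of $\Image_{2k}p$ is not balanced.
\end{lemma}

\begin{proof}
If $k=2$, evaluate $p$ on $M_3\subset M_4$. According as $p$ is central on $M_3$ or not, we obtain a value with eigenvalues $(c,c,c,0)$ or, by Lemma \ref{cyclic}, $(c,c\varepsilon,c\varepsilon^2,0)$. Here $c\ne0$ and $\varepsilon$ is a primitive cube root of unity. Neither value is balanced.

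Let $k\ge3$, $n=2k$, and suppose that all values are balanced. The span of the values contains $sl_n$, so some value $A$ on matrix units is diagonal and nonscalar. Write $A^\circ=\diag(a_j)_{j\in\Z/n}$. These matrix units lie in a space $G_{s_1}\times\dots\times G_{s_m}$ with $\sum s_i=0$, on which $p$ is diagonal.

The image of $p^\circ$ on this space is irreducible and invariant under cyclic shifts. It lies in the finite union, over permutations $\pi$, of the subspaces
$$\{\diag(z_j):z_{\pi(j)}=-z_j\text{ for all }j\},$$
and hence in one of them. Put $h=\pi(0)$ and apply the equation $z_h=-z_0$ to all shifts of $A^\circ$. This gives
\begin{equation}\label{anti}
a_{j+h}=-a_j\qquad\text{for all }j\in\Z/n.
\end{equation}
Conjugating the matrix units by permutation matrices, we see that every arrangement of the $a_j$ around a circle satisfies \eqref{anti} for some $h$.

Choose an order on the torsion-free additive group generated by the $a_j$, and arrange them in decreasing order. If they take $\nu$ distinct values, the circular sequence has one strict ascent and $\nu-1$ strict descents. By \eqref{anti} these numbers are equal, so $\nu=2$. Thus the entries are $c$ and $-c$, each occurring $k$ times. Now consider the arrangement
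$$\underbrace{c,\dots,c}_{k-1},\ -c,\ c,\ \underbrace{-c,\dots,-c}_{k-1}.$$
As $k\ge3$, it contains the consecutive entries $c,c,-c,c$. Read around the circle, it does not contain $-c,-c,c,-c$. This contradicts \eqref{anti}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Lemma \ref{offdiag} the hypothesis of Lemma \ref{rigid} holds. In particular $\cP\subseteq\Image_{2k}p$, so $p$ is noncentral on $M_{2k}$. Lemmas \ref{rigid} and \ref{unbalanced} prove the theorem for $n=2k$, and Lemma \ref{up} extends it to all larger $n$. \hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{corMes}.}
The staircase substitution $e_{11},e_{12},e_{22},e_{23},\dots$ shows that a nonzero multilinear polynomial of degree less than $4k$ is not a PI of $UT(k,k)$. This gives (i). Part (iii) holds because $UT(d,d)$ contains $M_d$, and $M_3$ contains $M_2$.

For $n\ge6$, part (ii) follows from (i). For $n\le3$ it follows from the known cases $m\le4$ of Conjecture \ref{Mes} \cite{Me,BW,FMS}. For $n=4,5$ we have $m\le6$, and Theorem \ref{main} applies with $k=2$ unless $p$ is a PI of $M_3$. In that case $n=5$ and $p$ is a multiple of $s_6$, by \cite{AL}. This polynomial is reversible, and it is noncentral on $M_4$ by Lemma \ref{offdiag}. So Theorem \ref{allbutone} applies. \hfill$\square$

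\begin{rem}\label{limits}
Removing the exception in Theorem \ref{allbutone} is no easier than answering Question \ref{Qdense} for reversible polynomials at an arbitrary size. Indeed, let $p$ be reversible and noncentral on $M_n$. Let $c$ be a multilinear central polynomial of $M_n$ in new variables, and let $c^*$ be its reversal. For a suitable sign, the reversible polynomial $cp\pm pc^*$ has the same image on $M_n$ as $p$, and it is a PI of $M_{n-1}$. Our methods also leave open the two smallest possible exceptions to density found in \cite{KMR2,KMR3}: a noncentral multilinear polynomial on $M_3$ with central cube, and one on $M_4$ all of whose values are balanced.
\end{rem}

\end{document}
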